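# Stochastic Traveling Fronts for All Time in Reaction-Diffusion Systems without a Comparison Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traveling fronts of reaction-diffusion systems under small multiplicative noise. We prove that a spectrally stable front which satisfies a deterministic global attraction condition gives rise to a stochastic front that persists for all time. The profile seen from the front has a unique, exponentially mixing invariant law. The position obeys a law of large numbers and a functional central limit theorem. The limiting speed has an expansion to all orders in the noise strength, and its first correction is the one conjectured by Hamster and Hupkes.

No comparison principle is assumed. The key step is a restart argument which shows that the interface repairs itself after arbitrarily large excursions. The results cover a class of gradient systems, as well as bistable FitzHugh-Nagumo systems with unequal diffusion coefficients.

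## 1 Introduction

This paper concerns the ultimate fate of traveling fronts in noisy reaction-diffusion systems. A guiding example is the FitzHugh-Nagumo system
$$
\begin{aligned}
dU&=[U_{xx}+f_{\rm cub}(U)-Y]\,dt+\sigma g^{(u)}(U)\,dW_t,\\
dY&=[\varrho Y_{xx}+\varepsilon(U-\gamma Y)]\,dt,
\end{aligned}\tag{1.1}
$$
with $f_{\rm cub}(u)=u(1-u)(u-a)$ and $0<a<\frac12$. For large $\gamma$ there are two stable rest states, and the excited one invades the origin through a front. The noise is white in time, translation invariant in space, and vanishes at both rest states.

Hamster and Hupkes [16, 17] proved that spectrally stable waves of such systems withstand the noise for times of order $\sigma^{-2}$. In [17, §§2.2–2.3] they conjectured that the expected speed at large times is
$$
c_0+\sigma^2\big[c_{0;2}+c^{\rm od}_{0;2}\big]+O(\sigma^3),\tag{1.2}
$$
with explicit coefficients. This presupposes that a wave still exists as $t\to\infty$ at fixed $\sigma$. For fronts that attract globally in the absence of noise, we show that it does, that it is unique, and that its speed satisfies (1.2).

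**Metastability.** The stability theory has been extended to spatially colored noise [18] and to exponentially long times [6, 19, 22]. Corrections to the speed have been constructed by conditioning on the survival of the wave [1, 5]. Diffusive limits for the position as $\sigma\to0$ are also known, from [12] to the recent work [10]. These results either stop before the solution leaves a neighborhood of the wave or condition on its not doing so. The all-time results that we know of concern scalar equations [9, 23] or specially tuned noise [16].

**Obstructions.** Gaussian noise eventually produces large excursions. The front may be torn apart and replaced by a long disordered region, about which the spectrum of the wave gives no information. Some global hypothesis is therefore needed.

Even when the deterministic flow repairs such damage, the repair takes a time that grows with the size of the region. The noisy solution cannot be expected to follow the deterministic one for that long, and new excursions occur in the meantime. For a scalar equation one can try to enclose the damage between sub- and supersolutions. This is not possible for (1.1) or for general gradient systems.

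**Recovery.** We assume that the invading state advances into any configuration at some speed $s_1$, and that only the front can advance into the other state faster than some $s_0<s_1$. Compactness turns these qualitative assumptions into statements about a bounded time interval, which are stable under noise.

It follows that the leading edge must regularly give birth to patches of the invading state. Each patch has a good chance to expand forever, and the expanding patches erase the disorder between them. As a result, the width of the interface has exponential tails, uniformly in time.

The erosion mechanism goes back to Toom [27]. Restart arguments for fronts of particle systems appear in [4, 7, 21]; see [3] for a recent non-monotone model. Our proof of mixing is an asymptotic coupling in the spirit of [15].

**Outlook.** We treat fronts only, so the conjecture (1.2) for pulses is not addressed. We also require a bounded invariant region and a noise covariance of class $C^2$. It would be interesting to allow the noise to act on the invading state, and to determine the limiting speed when several stable fronts compete.

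**Organization.** The results are stated in §2. We extract finite-time information from the global hypothesis in §3 and control the width of the interface in §4. Ergodicity and the limit theorems are proved in §5, and the speed is expanded in §6. The examples are verified in §7.

## 2 Main results

We consider the SPDE
$$
dU=[\rho\,\partial_{xx}U+f(U)]\,dt+\sigma g(U)\,dW_t,\qquad U(t,x)\in\mathbb R^n,\quad x\in\mathbb R,\tag{2.1}
$$
together with its deterministic part
$$
u_t=\rho u_{xx}+f(u).\tag{2.2}
$$

### 2.1 Formal setup

The first three hypotheses are variants of those in [17].

**(HDt)** The matrix $\rho$ is diagonal with positive entries. The function $f$ is smooth and vanishes at two points $u_-\ne u_+$ of a compact convex set $\mathcal K\subset\mathbb R^n$. Solutions of (2.2) with measurable $\mathcal K$-valued initial data remain $\mathcal K$-valued.

**(HTw)** Equation (2.2) has a $\mathcal K$-valued solution $\Phi_0(x-c_0t)$ whose profile tends to $u_\pm$ exponentially as $x\to\pm\infty$. The operator $\mathcal L=\rho\partial_{xx}+c_0\partial_x+Df(\Phi_0)$ on $L^2$ has an algebraically simple eigenvalue at $0$. For some $\beta>0$, the rest of its spectrum has real part below $-2\beta$.

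**(HSt)** The function $g$ is smooth and $g(u_\pm)=0$. The field $W$ is centered Gaussian with $\mathbb E\,W_t(x)W_s(y)=\min\{t,s\}\,q(x-y)$, where $q\in C^2(\mathbb R)$. Solutions of (2.1) with $\mathcal K$-valued initial data in $\Phi_0+L^2$ remain $\mathcal K$-valued.

The invariance conditions hold if $\mathcal K$ is a box, $f$ points weakly inward, and $g_i$ vanishes on the two faces normal to the $i$-th axis. When $\rho=I$, one can also take a ball on whose boundary $f$ points inward and $g$ vanishes. We may assume that $f$ and $g$ have compact support, so that (2.1) has unique mild solutions [8].

We write $W_t=\sum_k e_k\beta_k(t)$ with independent Brownian motions $\beta_k$, where
$$
\sum_k e_k(x)^2=q(0),\qquad \sum_k e_k'(x)^2=-q''(0).\tag{2.3}
$$
The scalar Brownian motion of [17] corresponds to $q\equiv1$.

Let $\psi$ span the kernel of $\mathcal L^*$, normalized by $\langle\Phi_0',\psi\rangle=1$. We write $S(t)=e^{t\mathcal L}$, $Pv=\langle v,\psi\rangle\Phi_0'$ and $Q=I-P$.

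The new hypothesis involves only the deterministic equation and asks for no rates.

**(HGl)** There are speeds $0<s_0<s_1$ and a constant $\delta_1>0$ such that the $\mathcal K$-valued solutions of (2.2) have the following properties.

- (a) We have $\sup_{x\le s_1t}|u(t,x)-u_-|\to0$ as $t\to\infty$, uniformly over all solutions with $|u(0,x)-u_-|\le\delta_1$ for $x\le0$.
- (b) Suppose that $u(0,x)\to u_+$ as $x\to\infty$. Then either $\sup_{x\ge s_0t}|u(t,x)-u_+|\to0$, or there are $t_j\to\infty$ and $x_j$ with $u(t_j,x_j+\cdot)\to\Phi_0$ locally uniformly.

For small exponents $0<\mu<\lambda$ we introduce
$$
w(x)=e^{\lambda x}+e^{-\mu x},\qquad \|v\|_X=\|wv\|_{L^2},\qquad \|v\|_{X^1}=\|v\|_X+\|v_x\|_X.
$$
Let $\mathcal U$ be the set of $\mathcal K$-valued functions in $\Phi_0+X$.

We need a phase that makes sense far from the wave, and we use the mass. Set
$$
\mathfrak m(v)=\int_{\mathbb R}\frac{\langle u_--u_+,v(x)\rangle}{|u_--u_+|^2}\,dx,\qquad
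\Gamma(t)=\mathfrak m\big(U(t)-\Phi_0\big),\qquad V(t)=U\big(t,\cdot+\Gamma(t)\big)-\Phi_0 .
$$
Shifting $U$ to the right by $y$ increases $\Gamma$ by $y$. Since the noise is translation invariant, $V$ is a Markov process on the closed set
$$
\mathcal V=\{v\in X:\ \Phi_0+v\in\mathcal U,\ \mathfrak m(v)=0\}.
$$

**Theorem 2.1** (see §5). *Assume (HDt), (HTw), (HSt) and (HGl). There exist $0<\mu<\lambda$ and positive constants $\sigma_0,\eta,\kappa,K$ such that the following hold for $0\le\sigma\le\sigma_0$ and $U(0)\in\mathcal U$.*

*(i) If $\|V(0)\|_X\le\eta$, then for all $t\ge0$ and $p\ge2$,*
$$
\big\|\min\{1,\|V(t)\|_X\}\big\|_{L^p(\Omega)}\le K\big[e^{-\kappa t}\|V(0)\|_X+\sigma\sqrt p\big],\tag{2.4}
$$
$$
\mathbb E\|V(t)\|_{L^2}^2\le K\big[e^{-\kappa t}\|V(0)\|_X^2+\sigma^2\big].\tag{2.5}
$$

*(ii) The process $V$ has exactly one invariant probability measure $\nu_\sigma$. For every $1$-Lipschitz function $F:\mathcal V\to[-1,1]$,*
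$$
|\mathbb EF(V(t))-\nu_\sigma(F)|\le K\big(1+\|V(0)\|_X\big)e^{-\kappa t}.
$$

*(iii) There are numbers $c_\infty(\sigma)$ and $d_\infty(\sigma)\ge0$, independent of $U(0)$, such that*
$$
\Gamma(t)/t\to c_\infty\ \text{ almost surely},\qquad \sup_{t\ge0}|\mathbb E\Gamma(t)-c_\infty t|<\infty .
$$
*As $N\to\infty$, the process $N^{-1/2}[\Gamma(Nt)-c_\infty Nt]$ converges in law, locally uniformly in $t$, to a Brownian motion with variance $d_\infty t$.*

When $V(0)$ has law $\nu_\sigma$, the solution is a stochastic traveling wave in the strict sense: its profile is stationary and its position has stationary increments.

### 2.2 Orbital drift

Write $g_k=g(\Phi_0)e_k$ and $b_k=-\langle g_k,\psi\rangle$, and define
$$
\begin{aligned}
c_{0;2}&=-\sum_k\Big[\tfrac12b_k^2\langle\Phi_0'',\psi\rangle+b_k\langle g_k',\psi\rangle\Big],\\
c^{\rm od}_{0;2}&=-\frac12\sum_k\int_0^\infty\big\langle D^2f(\Phi_0)[S(s)Qg_k,S(s)Qg_k],\psi\big\rangle\,ds .
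\end{aligned}
$$
For (1.1) with $q\equiv1$, these are the instantaneous speed correction and the orbital drift of [17, §2.3].

**Theorem 2.2** (see §6). *In the setting of Theorem 2.1, there are constants $c^{(2j)}$ such that for every $N$,*
$$
c_\infty(\sigma)=c_0+\sum_{j=1}^Nc^{(2j)}\sigma^{2j}+O(\sigma^{2N+2}),\qquad c^{(2)}=c_{0;2}+c^{\rm od}_{0;2}.
$$
*Moreover, $d_\infty(\sigma)=\sigma^2\sum_kb_k^2+o(\sigma^2)$.*

This establishes (1.2) for the phase $\Gamma$, with error $O(\sigma^4)$ and without any conditioning.

### 2.3 Examples

For gradient systems, (HGl) follows from conditions on ordinary differential equations.

**Proposition 2.3** (see §7.1). *Assume (HDt) and (HTw) with $\rho=I$ and $f=-\nabla G$, where $u_-$ is the only minimizer of $G$ on $\mathcal K$. Suppose in addition that:*

- *(G1) every $\mathcal K$-valued stationary solution that tends to $u_-$ at $-\infty$ is constant;*
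- *(G2) every non-constant $\mathcal K$-valued traveling wave with positive speed that tends to $u_+$ at $+\infty$ is a translate of $\Phi_0$.*

*Then (HGl) holds, and $s_0>0$ can be chosen arbitrarily small.*

Neither a gradient structure nor equal diffusion is essential, because the conclusions persist under perturbations.

**Proposition 2.4** (see §7.2). *Let $(\rho,f)$ satisfy (HDt), (HTw) and (HGl). Let $(\tilde\rho,\tilde f)$ satisfy (HDt) with the same $\mathcal K$ and $u_\pm$. Suppose that $\tilde\rho$ is sufficiently close to $\rho$, and that $\tilde f$ is sufficiently $C^3$-close to $f$ on a fixed neighborhood of $\mathcal K$. Then the new system satisfies (HTw), and the conclusions of Theorems 2.1 and 2.2 hold for it under (HSt).*

**Corollary 2.5** (see §7.2). *Fix $a\in(0,\frac12)$, $\varrho>0$, $k>0$ and $M>2$. For all sufficiently large $\gamma$ the following holds with $\varepsilon=k/\gamma$. Let $u_\gamma$ be the largest zero of $f_{\rm cub}(u)-u/\gamma$. Let $g^{(u)}$ be smooth, supported in $[1-M,M-1]$, and zero at $0$ and $u_\gamma$. Then the conclusions of Theorems 2.1 and 2.2 hold for (1.1), with $\mathcal K=\{|U|\le Mu_\gamma,\ \gamma|Y|\le Mu_\gamma\}$ and any $C^2$ covariance $q$.*

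## 3 The deterministic flow

In this section we convert (HGl) into two statements about bounded time intervals. Throughout the paper, $C$ and $c$ are positive constants that do not depend on $\sigma$ or on the initial data.

Let $\mathcal B$ be the set of measurable functions $\mathbb R\to\mathcal K$. It is compact and metrizable in the weak-$*$ topology. We write $\varphi_t$ for the flow of (2.2) on $\mathcal B$.

If $u_j\to u$ in $\mathcal B$, then $\varphi_tu_j\to\varphi_tu$ locally uniformly on $(0,\infty)\times\mathbb R$. Indeed, parabolic estimates provide convergent subsequences. Any limit has initial value $u$, because $\varphi_tu_j-e^{t\rho\partial_{xx}}u_j=O(t)$.

We call $\omega>0$ a *$\lambda$-weight* if $\log\omega$ is $\lambda$-Lipschitz, and we write $\|v\|_\omega=\|\omega v\|_{L^2}$. For every $1$-weight, Duhamel's formula and Gronwall's inequality give
$$
\|\varphi_tu-\varphi_tu'\|_\omega+t^{1/4}\|\omega(\varphi_tu-\varphi_tu')\|_{L^\infty}\le C_T\|u-u'\|_\omega,\qquad 0<t\le T.\tag{3.1}
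$$
Two functionals will be used constantly:
$$
m_y(u)=\|e^{-\lambda|\cdot-y|}(u-u_-)\|_{L^2},\qquad r(u)=\|e^{\lambda\,\cdot}(u-u_+)\|_{L^2}.
$$
The first is small when $u$ has a patch of the invading state around $y$. The second locates the leading edge. Note that $m_y\le C$ and $m_x\le e^{\lambda|x-y|}m_y$.

**Proposition 3.1.** *Assume (HDt), (HTw) and (HGl), and let $\lambda>0$ be sufficiently small. There exist $T_1>0$, $J_0\in\mathbb N$, $0<a_0<a_1$ and $0<\eta_1\le\frac12e^{-\lambda}|u_--u_+|$ with the following properties, in which $\epsilon_0=\frac12(1-e^{-\lambda a_1/4})$.*

- **(F1)** *If $u\in\mathcal B$ and $m_y(u)\le\eta_1$, then $m_y(\varphi_{T_1}u)\le\frac14e^{-\lambda a_1}m_y(u)$.*
- **(F2)** *If $u\in\mathcal B$ and $r(u)\le1$, then there is $j\in\{1,\dots,J_0\}$ such that either $r(\varphi_{jT_1}u)\le\frac14e^{\lambda(a_0j-1)}$, or $m_y(\varphi_{jT_1}u)\le\frac14\epsilon_0\eta_1$ for some integer $y$ with $|y|\le J_0$.*

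We will only use these properties with $\frac14$ replaced by $\frac12$. The spare factor is needed in §7.2.

**Lemma 3.2.** *Assume (HDt) and (HTw). There is $\delta>0$ such that the following hold for all small $\lambda$. For every $\lambda$-weight $\omega$, the function $z(t)=\varphi_tu-u_\pm$ satisfies*
$$
\|z(t)\|_\omega\le Ce^{-\beta(t-t_0)/2}\|z(t_0)\|_\omega+C\int_{t_0}^te^{-\beta(t-s)/2}\big\|\mathbf 1_{|z(s)|>\delta}\big\|_\omega\,ds.\tag{3.2}
$$
*For $0<\mu<\lambda$ we have $\Phi_0',\Phi_0''\in X^1$ and*
$$
\|S(t)Q\|_{X\to X}+\|S(t)Q\|_{X^1\to X^1}\le Ce^{-\beta t}.\tag{3.3}
$$

*Proof.* The spectrum of $\mathcal L$ contains the eigenvalues of $-\rho k^2+ikc_0+Df(u_\pm)$ for $k\in\mathbb R$. These eigenvalues therefore have real part below $-2\beta$. By shifting the Fourier contour, we see that the kernel $G_\pm$ of the linearization of (2.2) at $u_\pm$ satisfies
$$
\int e^{\lambda|x|}|G_\pm(t,x)|\,dx\le M_0e^{-\beta t}
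$$
for all small $\lambda$. The same bound then holds for the operator norm on $L^2_\omega$.

Choose $\delta$ such that the nonlinear remainder is at most $\beta|z|/(2M_0)$ where $|z|\le\delta$. Elsewhere the remainder is bounded. Duhamel's formula and Gronwall's inequality now give (3.2).

The operator $w\mathcal Lw^{-1}-\mathcal L$ has order one and coefficients of size $O(\lambda)$. For small $\lambda$, the spectrum of the sectorial operator $w\mathcal Lw^{-1}$ in $\{\operatorname{Re}\ge-\beta\}$ thus consists of one simple eigenvalue. This eigenvalue is $0$, since $w\Phi_0'$ lies in the kernel. This gives (3.3) on $X$, and on $X^1$ by interpolation. ∎

**Lemma 3.3.** *Assume (HDt) and (HTw). There is $\eta_0>0$ such that every $u\in\mathcal U$ with $\|u-\Phi_0\|_{L^2}\le\eta_0$ and $\|u-\Phi_0\|_X\le H$ admits a shift $y$ for which*
$$
\|(\varphi_tu)(\cdot+c_0t+y)-\Phi_0\|_X\le C_He^{-\beta t/2},\qquad t\ge1.
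$$

*Proof.* Call this difference $z(t)$. The classical theorem on orbital stability with asymptotic phase [20, 26] provides $\eta_0$ and a bounded shift $y$ with $\|z(t)\|_{H^1}\le Ce^{-\beta t/2}$ for $t\ge1$. Hence $\|Pz(t)\|_X\le Ce^{-\beta t/2}$.

We have $z_t=\mathcal Lz+\mathcal N(z)$, where
$$
\mathcal N(z)=f(\Phi_0+z)-f(\Phi_0)-Df(\Phi_0)z,\qquad \|\mathcal N(z(t))\|_X\le Ce^{-\beta t/2}\|z(t)\|_X .
$$
Apply (3.3) to Duhamel's formula for $Qz$, and then Gronwall's inequality to $e^{\beta t/2}\|z(t)\|_X$. ∎

*Proof of Proposition 3.1.* We take $\lambda s_1<\beta/4$ and fix $s_0<s_0'<s_1'<s_1$.

For (F1), take $y=0$ and write $m_0(u)=e^{-\lambda h}$ with $h$ large. By (3.1), we have $|\varphi_1u-u_-|\le\delta_1$ on $[-d,d]$, where $d=h-C$. Let $\tilde u$ equal $\varphi_1u$ on $[-d,\infty)$ and $u_-$ elsewhere. By (HGl)(a) there is $t_0\ge2$, independent of $u$, such that
$$
|\varphi_{t-1}\tilde u-u_-|\le\delta/2\qquad\text{for }x\le d+s_1(t-1),\ t\ge t_0.
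$$
Fix $T\ge t_0$. Using (3.1) with the weights $e^{-|\cdot-x|}$, we obtain $|\varphi_tu-\varphi_{t-1}\tilde u|\le C_Te^{-d}\le\delta/2$ for $x\ge0$ and $t_0\le t\le T$, provided that $h\ge h_0(T)$.

Equation (2.2) is invariant under $x\mapsto-x$. Therefore $|\varphi_tu-u_-|\le\delta$ for $|x|\le d+s_1(t-1)$ and $t_0\le t\le T$. Now (3.2) gives
$$
m_0(\varphi_Tu)\le Ce^{-\lambda s_1T}m_0(u),
$$
with $C$ independent of $T$. We choose $T=T_1$ large, put $a_i=s_i'T_1$, and then take $\eta_1$ small.

For (F2), observe that $\mathcal B_1=\{u\in\mathcal B:r(u)\le1\}$ is compact. It suffices to find, for each $u\in\mathcal B_1$, one pair $(j,y)$ that works on a neighborhood of $u$ in $\mathcal B_1$. By (3.1), we can apply (HGl)(b) to $\varphi_1u$.

In the first alternative of (b), we have $|\varphi_tu-u_+|\le\delta/2$ for $x\ge s_0t$ and $t\ge t_0(u)\ge1$. Given $T$, the same bound with $\delta$ holds for $t_0\le t\le T$ and all $u'\in\mathcal B_1$ near $u$. Here we use (3.1) for large $x$ and continuity of the flow for the remaining $x$. Then (3.2) gives $r(\varphi_Tu')\le C(u)e^{\lambda s_0T}$. We take $T=jT_1$ large.

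In the second alternative, $m_y(\varphi_tu)$ takes arbitrarily small values, because $\Phi_0(-\infty)=u_-$. By (3.1) we may take $t\in T_1\mathbb N$ and $y\in\mathbb Z$. The map $u'\mapsto m_y(\varphi_tu')$ is continuous, which completes the proof. ∎

## 4 Recovery of the interface

We now show that the noisy interface returns quickly to a bounded width, however badly it has been damaged. For $u\in\mathcal U$ we define the two edges and the width by
$$
e^{\lambda R(u)}=r(u),\qquad e^{-\mu L(u)}=\|e^{-\mu\,\cdot}(u-u_-)\|_{L^2},\qquad \ell(u)=\big(R(u)-L(u)\big)_+ .\tag{4.1}
$$
Both edges move along with translations of $u$. We write $u=U(0)$ and $U_k=U(kT_1)$. By rescaling $\sigma$, we may assume that $\|g\|_{C^2}\le1$ and $q(0)-q''(0)\le1$.

**Proposition 4.1.** *Assume (HDt), (HTw), (HSt), (F1) and (F2). There exist $\mu\in(0,\lambda/2]$, $\theta\in(0,\mu/2]$ and $\ell_0,\kappa>0$ such that for all small $\sigma$ and all $u\in\mathcal U$,*
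$$
\mathbb E\exp\big(\kappa\min\{k\ge0:\ell(U_k)\le\ell_0\}\big)\le e^{\theta\ell(u)}.
$$
*These constants depend only on those in (F1)–(F2), on $u_\pm$ and $\mathcal K$, and on bounds for $\rho$, $\rho^{-1}$ and $\|f\|_{C^1}$.*

### 4.1 Estimates on bounded time intervals

We write $\|\cdot\|_{p;\omega}$ for the norm in $L^p(\Omega;L^2_\omega)$, and similarly for $X$ and $X^1$. The process $Z(t)=U(t,\cdot+c_0t)-\Phi_0$ solves
$$
dZ=[\mathcal LZ+\mathcal N(Z)]\,dt+\sigma g(\Phi_0+Z)\,dW_t,
$$
where $W$ now denotes the noise in the moving frame. This noise has the same law as the original one.

**Lemma 4.2.** *Let $2\le p\le\sigma^{-2}$, and let $\omega$ be a $\lambda$-weight with $\omega/w$ bounded. Let $U'$ be a second solution driven by the same noise, or one of the constants $u_\pm$. Then for $t>0$,*
$$
\|U(t)-U'(t)\|_{p;\omega}\le Ce^{Ct}\|u-U'(0)\|_\omega,\tag{4.2}
$$
$$
\|Z(t)\|_{p;X}+\min\{1,t\}^{1/2}\|Z(t)\|_{p;X^1}\le Ce^{Ct}\big(\|Z(0)\|_X+\sigma\sqrt p\big).\tag{4.3}
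$$
*For $t\le T$ we also have*
$$
\|U(t)-\varphi_tu\|_{p;\omega}\le C_T\,\sigma\sqrt p\,\min_\pm\|u-u_\pm\|_\omega,\tag{4.4}
$$
$$
\|U(t)-\varphi_tu\|_{p;X}\le C_T\,\sigma\sqrt p\,\big(1+\|Z(0)\|_X\big).\tag{4.5}
$$
*The constants in (4.2) and (4.4) do not depend on $\mu$ or $\omega$.*

*Proof.* We use the mild formulation based on the heat semigroup, whose norm on $L^2_\omega$ is at most $Ce^{Ct}$. By (2.3) and the Burkholder-Davis-Gundy inequality, for $t\le1$ a stochastic convolution with integrand $h$ has norm at most
$$
C\sqrt p\,\Big(\int_0^t\|h(s)\|^2_{p;\omega}\,ds\Big)^{1/2}.
$$
The same bound holds in $X^1$. The functions $f$ and $g$ are Lipschitz, and
$$
|g(U)|\le C|U-u_\pm|,\qquad \|g(\Phi_0+Z)\|_X\le C(1+\|Z\|_X).
$$
Gronwall's inequality on successive unit intervals gives all the bounds except the one in $X^1$.

For that bound, let $t\le1$. The heat semigroup maps $X$ to $X^1$ with norm $O(t^{-1/2})$. We use this for the initial datum, the drift, and the stochastic integral over $[0,t/2]$. On $[t/2,t]$ we use $\|g(\Phi_0+Z)\|_{X^1}\le C(1+\|Z\|_{X^1})$ instead. Gronwall's inequality for $t\|Z(t)\|_{p;X^1}^2$ gives the claim. For $t>1$ we restart at time $t-1$. ∎

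We record four consequences. First, (4.2) provides a constant $B\ge a_1$ such that
$$
\mathbb E\,r(U_k)^2\le e^{2\lambda Bk}r(u)^2 .\tag{4.6}
$$
We now fix
$$
\mu=\lambda a_1/(2B),\qquad \bar a=(a_0+a_1)/2 .
$$
Second, (4.2) for both edges, combined with the inequalities of Cauchy-Schwarz and Jensen, gives
$$
\mathbb E\,e^{\theta\ell(U(t))}\le e^{\theta[\ell(u)+C(1+t)]},\qquad 0<\theta\le\mu.\tag{4.7}
$$

Third, let $\vartheta_y$ be the first $k$ with $m_y(U_k)>\eta_1$. By (F1) and (4.4), the process $e^{2\lambda a_1k}m_y(U_k)^2$ stopped at $\vartheta_y$ is a supermartingale for small $\sigma$. Hence
$$
\begin{aligned}
\mathbb E[m_y(U_k)^2;\ \vartheta_y\ge k]&\le e^{-2\lambda a_1k}m_y(u)^2,\\
\mathbb P\big(m_y(U_k)>\eta_1e^{-\lambda a_1k}\text{ for some }k\ge0\big)&\le\eta_1^{-2}m_y(u)^2 .
\end{aligned}\tag{4.8}
$$

Fourth, for $h\ge0$ we have
$$
m_y(u)\le\eta_1e^{-\lambda h}\quad\Longrightarrow\quad R(u)\ge y+h-C.\tag{4.9}
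$$
Indeed, the $L^2$-distance from $u$ to $u_-$ on $[y+h,y+h+1]$ is then at most $\frac12|u_--u_+|$.

### 4.2 Births at the leading edge

The next lemma says that the leading edge either moves slowly or creates a large patch of the invading state. It makes no assumption on what lies behind the edge.

**Lemma 4.3.** *There is $\zeta>0$ such that for all large integers $n$, with probability at least $1-Ce^{-cn}$, one of the following holds:*

- *(A) $R(U_n)\le R(u)+\bar an$;*
- *(B) $m_y(U_n)\le\eta_1e^{-\lambda\zeta n}$ for some integer $y\ge R(U_n)-(B+1)n$.*

*Proof.* We divide time into stages that start at stopping times $0=\tau_0<\tau_1<\cdots$. At time $\tau=\tau_i$, we shift $U_\tau$ to the left by $\lceil R(U_\tau)\rceil$ and apply (F2), selecting the first admissible $j$ and $y$. All expectations in the next two paragraphs are conditional on the past at time $\tau$.

In the first case of (F2), we call the stage *slow* and end it at $\tau+j$. By (4.4),
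$$
\mathbb E\,r(U_{\tau+j})^2\le e^{2\lambda a_0j}r(U_\tau)^2 .
$$

In the second case, we call the stage an *attempt*. In the original coordinates it comes with a site $y$ such that $|y-R(U_\tau)|\le J_0+1$. By (4.4) we have $\mathbb E\,m_y(U_{\tau+j})^2\le\epsilon_0^2\eta_1^2$. The attempt ends at the first time $\tau+j+k$, $k\ge0$, at which $m_y>\eta_1e^{-\lambda a_1k/2}$. This time may be infinite. By (4.8) and Chebyshev's inequality, a given finite $k$ occurs with probability at most $\epsilon_0^2e^{-\lambda a_1k}$.

Choose $\alpha\in(0,1)$ with $\alpha B\le a_1/4$ and $e^{\alpha\lambda BJ_0}\le2$. We claim that
$$
M_i=\big(r(U_{\tau_i})e^{-\lambda a_0\tau_i}\big)^\alpha\,\mathbf 1_{\tau_i<\infty}
$$
is a supermartingale. For a slow stage this follows from Jensen's inequality. For an attempt, (4.6) and Cauchy-Schwarz bound the conditional expectation of $M_{i+1}/M_i$ by
$$
\sum_{k\ge0}\epsilon_0e^{-\lambda a_1k/2}e^{\alpha\lambda B(J_0+k)}\le\frac{2\epsilon_0}{1-e^{-\lambda a_1/4}}=1 .
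$$

Put $\zeta'=(\bar a-a_0)/(2B)$ and $\zeta=\min\{(\bar a-a_0)/4,\ a_1\zeta'/4,\ 1/2\}$. By the maximal inequality and (4.6), outside an event of probability $Ce^{-cn}$ we have
$$
R(U_{\tau_i})\le R(u)+a_0\tau_i+\zeta n,\qquad R(U_n)\le R(U_k)+B(n-k)+\zeta n
$$
for all finite $\tau_i$ and all $k\le n$.

Let $\tau\le n$ be the start of the stage that is in progress at time $n$. If $n-\tau\le\zeta'n$, these two bounds give (A). Otherwise $n-\tau>2J_0$, so the stage is an attempt that has not ended. Its site satisfies
$$
m_y(U_n)\le\eta_1e^{-\lambda a_1\zeta'n/4},\qquad y\ge R(U_\tau)-J_0-1\ge R(U_n)-(B+1)n,
$$
which gives (B). ∎

### 4.3 Erosion

**Lemma 4.4.** *There is $C_*\ge1$ with the following property. For every $N\ge1$ there is $J\in\mathbb N$ such that, for all large $n$,*
$$
\ell(u)\le Nn\quad\Longrightarrow\quad\mathbb P\big(\ell(U_{Jn})>C_*n\big)\le C_Ne^{-cn}.
$$

*Proof.* We translate so that $L(u)=0$, and we write $R_j=R(U_{jn})$. Since $\mu\le\lambda/2$,
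$$
R_0\le Nn,\qquad m_x(u)\le e^{\mu x},\qquad \sum_{x\in\mathbb Z}e^{-2\mu x}m_x(u)^2\le C .
$$
Call $j\in\{1,\dots,J\}$ a *birth* if (B) holds at time $jn$, and let $y_j$ be the smallest site for which it holds. Put $y_0=-n$. Outside an event of probability $C_Ne^{-cn}$, the following statements are all true.

- (E1) $R_j\le R_i+B(j-i)n+n$ for $0\le i\le j\le J$.
- (E2) $R_j\le R_{j-1}+\bar an$ unless $j$ is a birth.
- (E3) If $i=0$ or $i$ is a birth, then $m_{y_i}(U_{jn})\le\eta_1e^{-\lambda a_1(j-i)n}$ for $i\le j\le J$.
- (E4) $\sum_{x\le-n}e^{-2\mu x}m_x(U_{Jn})^2\le e^{n-2\lambda a_1Jn}$, where the sum runs over integers.

The first three follow from (4.6), Lemma 4.3 and (4.8), together with the Markov property. For (E4), the second line of (4.8) shows that $\vartheta_x=\infty$ for all integers $x\le-n$, except with probability $Ce^{-2\mu n}$. We then apply Markov's inequality and the first line of (4.8).

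The rest of the argument is deterministic. The constants $C_1,C_2,C_3$ below do not depend on $N$, $J$ or $n$.

*Births occur regularly.* By (E3) and (4.9), we have $R_j\ge y_i+a_1(j-i)n-C$ whenever $i=0$ or $i$ is a birth. We compare this with (E2). The first birth $j_1$ then satisfies
$$
j_1\le J_1:=1+\frac{N+2}{a_1-\bar a},
$$
provided that $J\ge J_1$. In the same way, each birth is followed within $C_1:=1+(B+2)/(a_1-\bar a)$ steps by another birth or by the index $J$.

*The patches cover the wake.* Let $x$ be an integer with $y_{j_1}\le x\le R_J$. Let $i$ be the last birth with $y_i\le x$. Let $i'$ be the next birth, or $J$ if there is none. In both cases $x\le R_{i'}+C$. Since $R_i\le y_i+(B+1)n$, we obtain from (E1) that
$$
x-y_i\le C_2n,\qquad R_J-x\le B(J-i)n+(B+2)n .
$$
Using (E3), the inequality $m_x\le e^{\lambda(x-y_i)}m_{y_i}$ and the identity $\lambda a_1/B=2\mu$, we find
$$
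m_x(U_{Jn})\le e^{C_3n-2\mu(R_J-x)}.\tag{4.10}
$$

Next let $-n<x<y_{j_1}$. Then
$$
x-y_0\le(N+BJ_1+3)n,\qquad R_J-x\le(N+BJ+2)n .
$$
We apply (E3) with $i=0$ and recall that $\mu B=\lambda a_1/2$. If $J$ is large in terms of $N$, this gives $e^{\mu(R_J-x)}m_x(U_{Jn})\le e^{-n}$. There are $O(n)$ such integers $x$.

Finally, (E4) and the bound $R_J\le(N+BJ+1)n$ show that $\sum_{x\le-n}e^{2\mu(R_J-x)}m_x(U_{Jn})^2\le1$ for large $J$.

Adding the three contributions, we obtain
$$
e^{2\mu[R_J-L(U_{Jn})]}=\int e^{2\mu(R_J-x)}|U_{Jn}-u_-|^2dx\le C+C\sum_{x\le R_J}e^{2\mu(R_J-x)}m_x(U_{Jn})^2\le Ce^{2C_3n}.
$$
We can therefore take $C_*=1+C_3/\mu$. ∎

*Proof of Proposition 4.1.* Write $\ell=\ell(u)$ and suppose that $\ell>\ell_0$, with $\ell_0$ large. We apply Lemma 4.4 with $N=4C_*$ and $n=\lceil\ell/N\rceil$. This yields a time $k=Jn\le A\ell$, for a constant $A$, with
$$
\mathbb P\big(\ell(U_k)>\ell/2\big)\le Ce^{-c\ell}.
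$$
For small $\theta$, Cauchy-Schwarz and (4.7) give $\mathbb Ee^{\theta\ell(U_k)}\le2e^{\theta\ell/2}$. With $\kappa=\theta/(4A)$ and $\ell_0$ large enough, it follows that
$$
\mathbb E\,e^{\kappa k+\theta\ell(U_k)}\le2e^{3\theta\ell/4}\le\tfrac12e^{\theta\ell}.
$$
We repeat this step until the width is at most $\ell_0$. The factor $\frac12$ shows that the procedure terminates almost surely. The supermartingale inequality then gives the stated bound. ∎

The case $\sigma=0$ supplies one more finite-time property.

**Corollary 4.5.** *Assume also (HGl). For every $\ell_0>0$ there is $T_2$ with the following property.*

- **(F3)** *If $u\in\mathcal U$ and $\ell(u)\le\ell_0$, then at some time $t\le T_2$ the function $\varphi_tu$ is within $L^2$-distance $\eta_0/2$ of a translate of $\Phi_0$.*

*Proof.* The set $\{u\in\mathcal B:L(u)\ge0,\ R(u)\le\ell_0\}$ is compact. Its elements have uniformly small tails, so for $t>0$ the map $\varphi_t$ is continuous from this set into $\Phi_0+L^2$. It therefore suffices to find, for each single $u$, a time at which the distance is strictly below $\eta_0/2$.

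By (HGl)(a), the first alternative in (HGl)(b) is impossible for $\varphi_1u$. Hence $(\varphi_{t_j}u)(x_j+\cdot)\to\Phi_0$ locally uniformly. This forces $R(\varphi_{t_j}u)\ge x_j-C$ and $L(\varphi_{t_j}u)\le x_j+C$.

Proposition 4.1 and (4.7) with $\sigma=0$ show that $\sup_t\ell(\varphi_tu)<\infty$. Both edges thus stay within a bounded distance of $x_j$. The convergence therefore holds in $L^2$. ∎

## 5 Ergodicity of the profile

In this section we prove Theorem 2.1. From here until the end of §6 we use (HGl) only through (F1)–(F3). In (F3) we take the value of $\ell_0$ from Proposition 4.1, and the distance $\eta_0$ in place of $\eta_0/2$ is enough.

For a time step $T\in T_1\mathbb N$ to be fixed below, we write
$$
V_k=V(kT),\qquad \Delta_k=\Gamma(kT)-\Gamma((k-1)T).
$$

**Proposition 5.1.** *There is $A>0$ such that for all small $\sigma$, the solutions starting from any $u,u'\in\mathcal U$ can be coupled so that, for all small $\kappa>0$,*
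$$
\mathbb E\min\big\{1,\ \|V_k-V_k'\|_X+|\Delta_k-\Delta_k'|\big\}\le Ce^{-\kappa[k-A\ell(u)-A\ell(u')]}.
$$

In a bound of this form on a quantity that is at most one, $\kappa$ can always be decreased. We do so without comment.

### 5.1 Local contraction

Let $\mathcal T_y$ be the right shift by $y$. For $u\in\mathcal U$, put $\mathcal Cu=\mathcal T_{-\mathfrak m(u-\Phi_0)}u-\Phi_0$, so that $V(t)=\mathcal C(\Phi_0+Z(t))$.

By splitting integrals at the two edges, we find that $u$ differs from $\mathcal T_{L(u)}\Phi_0$ by at most $C(1+\ell(u))$ in $L^1$. Consequently
$$
\|\mathcal Cu\|_{L^2}^2+\|f(u)\|_{L^1}+\|g(u)\|_{L^1}\le C(1+\ell(u)),\qquad \ell(u)\le C\log(2+\|\mathcal Cu\|_X).\tag{5.1}
$$
The second bound is immediate from (4.1).

We also introduce $\Pi h=h+\mathfrak m(h)\Phi_0'$. Since $\mathfrak m(\Phi_0')=-1$, we have $\Pi P=0$, and hence $\|\Pi S(t)\|_{X\to X}\le Ce^{-\beta t}$.

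**Lemma 5.2.** *Let $u=\Phi_0+z$ and $u'=\Phi_0+z'$ belong to $\mathcal U$, and put $h=z-z'$. Then*
$$
\|\mathcal Cu-\mathcal Cu'\|_X\le C\big(1+\|z\|_X+\|z'\|_X\big)^C\Big[\|\Pi h\|_X+\|h\|_X\big(\|h\|_X+\|z'\|_{X^1}\big)\Big].\tag{5.2}
$$

*Proof.* Since $z$ is bounded and $w$ grows exponentially, $|\mathfrak m(z)|\le C\log(2+\|z\|_X)$. The same holds for $z'$. In addition, $\|\mathcal T_y\|_{X\to X}\le e^{\lambda|y|}$. The bound now follows from the identity
$$
\mathcal T_{\mathfrak m(z)}(\mathcal Cu-\mathcal Cu')=\Pi h+\int_0^{\mathfrak m(h)}\big[\mathcal T_y\Phi_0'-\Phi_0'+\mathcal T_y\partial_xz'\big]\,dy .\qquad∎
$$

**Lemma 5.3.** *There are $T\in T_1\mathbb N$ and $\eta\in(0,1)$ such that the following hold for small $\sigma$, with $\mathcal G=\{v\in\mathcal V:\|v\|_X\le\eta\}$. If two solutions start from $\Phi_0+v$ and $\Phi_0+v'$, with $v,v'\in\mathcal G$, and are driven by the same noise, then*
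$$
\mathbb E\|V_1-V_1'\|_X\le\tfrac14\|v-v'\|_X,\qquad
\mathbb E\big[\|V_k-V_k'\|_X+|\Delta_k-\Delta_k'|\big]\le Ce^{Ck}\|v-v'\|_X .\tag{5.3}
$$
*Moreover, there is a random variable $\xi\ge0$ such that*
$$
\min\{1,\|V_1\|_X\}\le\tfrac14\|v\|_X+\xi,\qquad \|\xi\|_{L^p(\Omega)}\le C\sigma\sqrt p\quad(2\le p\le\sigma^{-2}).\tag{5.4}
$$

*Proof.* Put $h=Z-Z'$. We have $|\mathcal N(Z)-\mathcal N(Z')|\le C(|Z|+|Z'|)|h|$ and $X^1\subset L^\infty$. Duhamel's formula, Hölder's inequality and (4.2)–(4.3) therefore give
$$
\|h(T)-S(T)h(0)\|_{2;X}\le C_T(\eta+\sigma)\|h(0)\|_X .
$$
We insert this into (5.2). If $C_T(\eta+\sigma)\le1$, the prefactor in (5.2) has second moment bounded independently of $T$. Thus
$$
\mathbb E\|V_1-V_1'\|_X\le\big[Ce^{-\beta T}+C_T(\eta+\sigma)\big]\|v-v'\|_X .
$$
We take $T\ge1$ large, and then $\eta$ and $\sigma$ small. This gives the first bound in (5.3).

The second bound follows from (5.2), (4.2) and (4.3), since $\Delta_k-\Delta_k'=\mathfrak m\big(h(kT)-h((k-1)T)\big)$.

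For $\sigma=0$ and $v'=0$, the first bound reads $\|\mathcal C\varphi_Tu\|_X\le\frac14\|v\|_X$. We now apply (5.2) to $U(T)$ and $\varphi_Tu$. This gives (5.4) with $\xi=C\|U(T)-\varphi_Tu\|_X$, whose moments are controlled by (4.5). ∎

### 5.2 Return times

**Lemma 5.4.** *Let $\tau$ be the first $k\ge1$ with $V_k\in\mathcal G$. There is $A>0$ such that the following hold for small $\sigma$ and $\kappa$.*

- *(i) We have $\mathbb P(\tau>k)\le Ce^{-\kappa[k-A\ell(u)]}$. If $V_0\in\mathcal G$, then $\mathbb P(\tau>k)\le Ce^{-c/\sigma^2}e^{-\kappa k}$ for $k\ge1$.*
- *(ii) For two solutions, the same bounds hold for the first $k\ge1$ with $V_k,V_k'\in\mathcal G$. Here $\ell(u)$ is replaced by $\ell(u)+\ell(u')$, and the second bound requires $V_0,V_0'\in\mathcal G$.*
- *(iii) We have $\sup_t\mathbb Ee^{\kappa\ell(U(t))}\le Ce^{\kappa A\ell(u)}$. If $V_0\in\mathcal G$, then $\sup_k\mathbb P(V_k\notin\mathcal G)\le Ce^{-c/\sigma^2}$.*

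*Proof.* Suppose first that $\ell(u)\le\ell_0$. After a translation we have $L(u)=0$, and hence $\|u-\Phi_0\|_X\le C$. By (F3), Lemma 3.3 and (5.2), there is $T_3\ge1$, independent of $u$, with $\|\mathcal C\varphi_tu\|_X\le\eta/2$ for all $t\ge T_3$. By (4.5) and (5.2),
$$
\mathbb P(V(t)\notin\mathcal G)\le C\sigma^2\qquad\text{for }t\in[T_3,T_3+T].
$$

For general $u$, we wait until the width is at most $\ell_0$. We then make a trial, which consists of running for a time in $[T_3,T_3+T]$ chosen so as to end on the grid $T\mathbb N$. If $V\notin\mathcal G$ at that moment, we start again.

Let $t'$ be the time from the start of one trial to the start of the next. Proposition 4.1, (4.7) and Cauchy-Schwarz give, for small $\kappa$,
$$
\mathbb E[e^{\kappa t'};\ \text{the trial fails}]\le C\sigma\le\tfrac12 .
$$
Summing a geometric series proves the first bound in (i).

If $V_0\in\mathcal G$, then (5.4) with $p=c\sigma^{-2}$ gives $\mathbb P(\tau>1)\le e^{-c/\sigma^2}$. The second bound in (i) is the geometric mean of this estimate and the first bound.

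For (ii), let $N_k$ count the indices $1\le j\le k$ with $V_j\notin\mathcal G$. By (i), we have $\mathbb Ee^{\kappa(\tau-1)}\le1+Ce^{-c/\sigma^2}$ for solutions starting in $\mathcal G$. The strong Markov property then yields
$$
\mathbb Ee^{\kappa N_k}\le Ce^{\kappa A\ell(u)}\big(1+Ce^{-c/\sigma^2}\big)^k .
$$
If there is no joint visit up to time $k$, then $N_k\ge k/2$ or $N_k'\ge k/2$. Chernoff's inequality gives the first bound, and the second follows as before.

For (iii), we decompose according to the last visit to $\mathcal G$ before the time in question. The second assertion follows by summing the bounds in (i). For the first, Cauchy-Schwarz and (4.7) bound the contribution of an unfinished excursion of length $j$ by $C\,\mathbb P(\tau>j)^{1/2}e^{C\kappa j}$. This is summable when $\kappa$ is small compared to the rate in (i). The initial excursion contributes at most $Ce^{\kappa A\ell(u)}$, after we enlarge $A$. ∎

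*Proof of Proposition 5.1.* Let $\tau_0<\tau_1<\cdots$ be the successive indices $k\ge1$ at which both profiles lie in $\mathcal G$. Until $\tau_0$ we drive both solutions by the same noise. After each $\tau_i$ we drive them by translates of the same noise, chosen so that the two noises agree once each solution has been centered at time $\tau_i$. By translation invariance, both marginal laws are correct.

Write $\mathcal D_k=\|V_k-V_k'\|_X$. Consider one cycle that starts in $\mathcal G\times\mathcal G$ and has length $\tau$. For $\alpha\le\frac12$, (5.3) gives $\mathbb E\mathcal D_1^\alpha\le4^{-\alpha}\mathcal D_0^\alpha$. For $k\ge2$, (5.3) and Lemma 5.4(ii) give
$$
\mathbb E[\mathcal D_k^\alpha;\ \tau\ge k]\le\mathbb P(\tau\ge k)^{1/2}(\mathbb E\mathcal D_k)^\alpha\le Ce^{-c/\sigma^2}e^{-ck+C\alpha k}\mathcal D_0^\alpha .
$$
We choose first $\alpha$, then $\kappa$, and then $\sigma$ small. We obtain a constant $\chi<1$ such that
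$$
\sum_{k\ge1}e^{\kappa k}\,\mathbb E[\mathcal D_k^\alpha;\ \tau\ge k]\le\chi\mathcal D_0^\alpha,\qquad
\sum_{k\ge1}e^{\kappa k}\,\mathbb E[|\Delta_k-\Delta_k'|^\alpha;\ \tau\ge k]\le C\mathcal D_0^\alpha .
$$
The first inequality implies $\mathbb E[e^{\kappa\tau_i}\mathcal D_{\tau_i}^\alpha]\le C\chi^i\,\mathbb Ee^{\kappa\tau_0}$. Summing over the cycles, we find
$$
\sum_ke^{\kappa k}\,\mathbb E\big[\mathcal D_k^\alpha+|\Delta_k-\Delta_k'|^\alpha;\ k>\tau_0\big]\le C\,\mathbb Ee^{\kappa\tau_0}.
$$
Lemma 5.4(ii) bounds both the right-hand side and $\mathbb P(\tau_0\ge k)$. The result follows, since $\min\{1,x\}\le x^\alpha$. ∎

### 5.3 Proof of Theorem 2.1

*Part (i).* For $p>\sigma^{-2}$ the bound (2.4) is trivial, so let $p\le\sigma^{-2}$. Put $Y_k=\min\{1,\|V_k\|_X\}$. By (5.4) and Lemma 5.4(iii),
$$
\|Y_{k+1}\|_{L^p}\le\tfrac14\|Y_k\|_{L^p}+C\sigma\sqrt p+\mathbb P(V_k\notin\mathcal G)^{1/p}\le\tfrac14\|Y_k\|_{L^p}+C\sigma\sqrt p .
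$$
This proves (2.4) for $t\in T\mathbb N$. Intermediate times follow from (4.3), because (5.2) with $z'=0$ gives $\min\{1,\|V\|_X\}\le C\|Z\|_X$.

For (2.5), we use (2.4) with $p=2$ on the event $\|V(t)\|_X\le1$. By (5.1) and Lemma 5.4(iii), the complement contributes at most $C\,\mathbb P(\|V(t)\|_X>1)^{1/2}$. This is controlled by (2.4) with $p=4$.

*Part (ii).* Start from $V_0=0$. By Proposition 5.1 and (4.7), the distance between the laws of $V_k$ and $V_{k+1}$ decays exponentially, in the Wasserstein metric associated with $\min\{1,\|\cdot\|_X\}$. These laws therefore converge to a probability measure $\nu_\sigma$.

The chain is Feller by (4.2), (4.3) and (5.2), so $\nu_\sigma$ is invariant for it. Lemma 5.4(iii) and Fatou's lemma give $\int e^{\kappa\ell(\Phi_0+v)}\,d\nu_\sigma(v)\le C$ for small $\kappa$.

We now couple an arbitrary solution with the stationary one. For $t=kT+s$ we first run for time $s$ and use (4.7). This gives
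$$
|\mathbb EF(V(t))-\nu_\sigma(F)|\le Ce^{-\kappa[t-A\ell(u)]}\tag{5.5}
$$
for all small $\kappa$, after we adjust $A$. In particular, the chain has no other invariant law. Evolving $\nu_\sigma$ for any time $s$ produces an invariant law of the chain, so $\nu_\sigma$ is invariant in continuous time as well. The stated bound follows from (5.5) and (5.1).

*Part (iii).* The heat semigroup preserves mass. The mild formulation therefore gives
$$
\Gamma(t)=\Gamma(0)+\int_0^t\mathfrak a(V(s))\,ds+\sigma\sum_k\int_0^t\mathfrak m\big(g(U(s))e_k\big)\,d\beta_k(s),\tag{5.6}
$$
where $\mathfrak a(v)=\mathfrak m(f(\Phi_0+v))$. By (5.1) and Lemma 5.4(iii), the oscillation of $\Gamma$ over an interval of length $T$ has moments of every order, bounded uniformly in the position of the interval.

The functional $\mathfrak a$ is Lipschitz on $X$ and is bounded by $C(1+\ell)$ on $\mathcal V$. Put $c_\infty=\nu_\sigma(\mathfrak a)$. We truncate $\mathfrak a$ at height $e^{\kappa t/2}$ and apply (5.5). For all small $\kappa$ and a larger $A$, we obtain
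$$
|\mathbb E\,\mathfrak a(V(t))-c_\infty|\le Ce^{-\kappa[t-A\ell(u)]}.\tag{5.7}
$$
Integration in time shows that $\mathbb E\Gamma(t)-c_\infty t$ is bounded.

When $V_0$ has law $\nu_\sigma$, the sequence $(\Delta_k)$ is stationary. It is ergodic because the invariant law is unique. By (5.7), the $L^2(\Omega)$-norm of $\mathbb E[\Delta_k-c_\infty T\mid V_0]$ decays exponentially, uniformly in $\sigma$.

It follows that $\Delta_k-c_\infty T$ is the sum of a stationary ergodic martingale difference and a square integrable coboundary. Such sequences satisfy the strong law and the invariance principle [2, Thm. 19.1]. The variance is given by
$$
Td_\infty=\operatorname{Var}\Delta_1+2\sum_{k\ge1}\operatorname{Cov}(\Delta_1,\Delta_{1+k}),\tag{5.8}
$$
and the terms of this series decay exponentially, uniformly in $\sigma$.

Under the coupling of Proposition 5.1 we have $\sum_k|\Delta_k-\Delta_k'|<\infty$ almost surely. Both limit theorems thus hold for every initial condition. By the Borel-Cantelli lemma, the oscillation of $\Gamma$ on $[kT,(k+1)T]$ is almost surely $o(\sqrt k)$. The limit theorems therefore extend to continuous time. ∎

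## 6 Expansion of the wave speed

We now prove Theorem 2.2. The mixing rate does not depend on $\sigma$, so the limiting speed can already be read off at times of order $|\log\sigma|$. On such times a regular perturbation series is accurate.

Throughout this section we take $U(0)=\Phi_0$. Substituting $Z=\sum_{j\ge1}\sigma^jZ_j$ into the mild equation for $Z$ and collecting powers of $\sigma$ defines processes $Z_j$ recursively. The first two are
$$
\begin{aligned}
Z_1(t)&=\int_0^tS(t-s)g(\Phi_0)\,dW_s,\\
Z_2(t)&=\frac12\int_0^tS(t-s)D^2f(\Phi_0)[Z_1,Z_1]\,ds+\int_0^tS(t-s)Dg(\Phi_0)Z_1\,dW_s .
\end{aligned}
$$
We write $Z^N=\sum_{j\le N}\sigma^jZ_j$.

**Lemma 6.1.** *For every $N$ and $p>2$ there is $C$ such that for all $t\ge1$,*
$$
\Big\|\sup_{s\le t}\|Z_N(s)\|_{X^1}\Big\|_{L^p}\le Ct^C,\qquad
\Big\|\min\big\{1,\sup_{s\le t}\|Z(s)-Z^N(s)\|_{X^1}\big\}\Big\|_{L^p}\le C\sigma^{N+1}t^C .
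$$

*Proof.* The space $X^1$ is closed under products, and $S$ is a bounded semigroup on it. For stochastic convolutions with a bounded semigroup, the factorization method [8] gives
$$
\Big\|\sup_{s\le t}\Big\|\int_0^sS(s-s')h(s')\,dW_{s'}\Big\|_{X^1}\Big\|_{L^p}\le C_p\sqrt t\,\sup_{s\le t}\|h(s)\|_{p;X^1}.
$$
The first bound follows by induction on $N$.

For the second, we may assume that $\sigma\sqrt t$ is small, since otherwise there is nothing to prove. Let $\vartheta$ be the first time at which $\|Z\|_{X^1}+\|Z^N\|_{X^1}=1/t$. On the ball of radius $1/t$ in $X^1$, the map $\mathcal N$ has Lipschitz constant $C/t$, and $g(\Phi_0+\cdot)$ has Lipschitz constant $C$.

By Taylor's theorem, $Z^N$ solves the equation for $Z$ up to a residual of size $C\sigma^{N+1}t^C$ in $L^p$. Let $y(s)$ be the $L^p$-norm of the supremum of $\|Z-Z^N\|_{X^1}$ over $[0,s\wedge\vartheta]$. Then
$$
y(s)\le\frac Ct\int_0^sy(s')\,ds'+C\sigma\sqrt t\,y(s)+C\sigma^{N+1}t^C,\qquad s\le t.
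$$
Hence $y(t)\le C\sigma^{N+1}t^C$. This holds for every $p$, so Chebyshev's inequality gives $\mathbb P(\vartheta\le t)\le(C\sigma t^C)^{p'}$ for every fixed $p'$. The claim follows. ∎

*Proof of Theorem 2.2.* We proceed in three steps.

*Step 1: existence of the expansion.* We have $\mathfrak a(V(t))=\mathfrak a(Z(t))$, and this random variable has moments bounded uniformly in $t$. The functional $\mathfrak a$ is smooth on $X^1$, with bounded derivatives of every positive order. Lemma 6.1 thus gives
$$
\mathbb E\,\mathfrak a(V(t))=\sum_{j\le N}\sigma^j\mathfrak a_j(t)+O(\sigma^{N+1}t^C).\tag{6.1}
$$
Here $\mathfrak a_0=\mathfrak m(f(\Phi_0))=c_0$. The symmetry $W\mapsto-W$ shows that $\mathfrak a_j=0$ for odd $j$.

Let $t$ be large and $t\le t'\le t+1$. By (5.7) and (6.1), the polynomial
$$
\sigma\mapsto\sum_{j\le N}\sigma^j\big[\mathfrak a_j(t)-\mathfrak a_j(t')\big]
$$
is $O(t^Ce^{-\kappa t})$ on the interval $0\le\sigma\le e^{-\kappa t/(N+1)}$. Its coefficients are therefore $O(t^Ce^{-\kappa t/(N+1)})$. Each $\mathfrak a_j(t)$ thus converges exponentially to a limit $c^{(j)}$.

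We now take $t$ to be a large multiple of $|\log\sigma|$ in (5.7) and (6.1). This yields
$$
c_\infty=\sum_{j\le N}c^{(j)}\sigma^j+O\big(\sigma^{N+1}|\log\sigma|^C\big).
$$
Since $N$ is arbitrary, the logarithm can be removed.

*Step 2: the first correction.* We have $\Gamma(t)=c_0t+\mathfrak m(Z(t))$. Comparing with (5.6), we obtain
$$
c^{(2)}=\lim_{t\to\infty}t^{-1}\,\mathfrak m(\mathbb EZ_2(t)).
$$
Write $d_2=\sum_kb_k^2$ and $h_k(s)=S(s)Qg_k$, so that $S(s)g_k=-b_k\Phi_0'+h_k(s)$. Differentiating the wave equation twice gives $D^2f(\Phi_0)[\Phi_0',\Phi_0']=-\mathcal L\Phi_0''$. By the Itô isometry,
$$
\mathbb E\,D^2f(\Phi_0)[Z_1(s),Z_1(s)]=-s\,d_2\,\mathcal L\Phi_0''+\int_0^sH(s')\,ds',
$$
where
$$
H=\sum_k\Big(D^2f(\Phi_0)[h_k,h_k]-2b_kD^2f(\Phi_0)[\Phi_0',h_k]\Big)
$$
decays exponentially in $X$. An integration by parts gives
$$
-\int_0^ts\,S(t-s)\mathcal L\Phi_0''\,ds=t\Phi_0''-\int_0^tS(s)\Phi_0''\,ds .
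$$
We have $\mathfrak m(\Phi_0'')=0$, and $\mathfrak m(S(s)v)\to-\langle v,\psi\rangle$ as $s\to\infty$. Hence
$$
c^{(2)}=\tfrac12d_2\langle\Phi_0'',\psi\rangle+c^{\rm od}_{0;2}+\sum_kb_k\int_0^\infty\big\langle D^2f(\Phi_0)[\Phi_0',h_k(s)],\psi\big\rangle\,ds .\tag{6.2}
$$
To evaluate the last integral, we use the commutator identity $D^2f(\Phi_0)[\Phi_0',h]=\partial_x\mathcal Lh-\mathcal L\partial_xh$, which also appears in [17, §3.2]. Since $\mathcal L^*\psi=0$ and $\int_0^\infty\mathcal Lh_k\,ds=-Qg_k$, the integral equals
$$
\langle Qg_k,\psi'\rangle=-\langle g_k',\psi\rangle-b_k\langle\Phi_0'',\psi\rangle .
$$
Substituting this into (6.2) gives $c^{(2)}=c_{0;2}+c^{\rm od}_{0;2}$.

*Step 3: the variance.* Let $m$ be an integer that is a large multiple of $|\log\sigma|$. We truncate (5.8) after $m$ terms. By Proposition 5.1 and the moment bounds on $\Delta_k$, we may then replace the stationary increments by the increments $\Delta_m,\dots,\Delta_{2m}$ of the solution that starts at $\Phi_0$. Both operations cost $O(\sigma^3)$. With Lemma 6.1 we obtain
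$$
Td_\infty=\sigma^2\big[\Theta((m-1)T,2mT)-\Theta(mT,2mT)\big]+O(\sigma^3m^C),
$$
where $\Theta(s,t)=\operatorname{Var}\mathfrak m(Z_1(t)-Z_1(s))$. Now
$$
\mathfrak m(Z_1(t))=\sum_kb_k\beta_k(t)+\sum_k\int_0^t\mathfrak m(h_k(t-s))\,d\beta_k(s),
$$
and the kernels in the last sum decay exponentially. Hence $\Theta(s,t)-d_2(t-s)$ converges to a constant as $s\to\infty$ and $t-s\to\infty$. The bracket therefore tends to $Td_2$. ∎

## 7 Verification of the global hypothesis

### 7.1 Gradient systems

The energy identities used below are those of [13, 14, 24, 25]. We give a direct proof, because (HGl) concerns initial data that are arbitrary on a half-line.

By (HTw), the Hessians of $G$ at $u_\pm$ are positive definite. We can thus pick $\delta,b>0$ such that
$$
\langle\nabla G(u),u-u_\pm\rangle\ge b|u-u_\pm|^2\quad\text{and}\quad G(u)\ge G(u_\pm)\qquad\text{whenever }|u-u_\pm|\le2\delta .
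$$
For a solution of (2.2), the function $z=|u-u_\pm|$ then satisfies $z_t\le z_{xx}-bz+C(z-\delta)_+$ in the weak sense. The last term can be dropped where $z\le2\delta$. If $z(0,x)\le\delta$ for $x\le0$, the scalar maximum principle gives
$$
z(t,x)\le\delta e^{-bt}+Ce^{x+C_0t}\tag{7.1}
$$
for some $C_0>0$. The derivatives of $u$ are bounded for $t\ge1$.

*Proof of Proposition 2.3, part (a).* Let $z=|u-u_-|$, and consider solutions with $z(0,x)\le\delta$ for $x\le0$. Put $x_-(t)=\inf\{x:z(t,x)\ge\delta\}$.

We claim that there are $\alpha>0$ and $T\ge1/\alpha$ such that every such solution satisfies $x_-(t)>\alpha T$ at some time $t\in[\alpha T,T]$. Suppose that this fails. Then for every small $\alpha$ and every large $T$ there is a solution with $x_-(t)\le\alpha T$ on $[\alpha T,T]$.

For the weight $\omega=e^{-\varsigma|x-y|}$, define
$$
\mathcal E_{\varsigma,y}(t)=\int\omega\,\big[\tfrac12|u_x|^2+G(u)-G(u_-)\big]\,dx .
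$$
Since $u_-$ is the only minimizer and is non-degenerate, this energy controls $u-u_-$ in $H^1(y-1,y+1)$ when $\varsigma\le1$. An integration by parts gives
$$
\mathcal E_{\varsigma,y}'\le-\tfrac12\int\omega|u_t|^2\,dx+\varsigma^2\mathcal E_{\varsigma,y}.\tag{7.2}
$$

We first take $\varsigma=\alpha\le\min\{b,1\}$ and $y\le-(C_0+2)\alpha T$. By (7.1) and interior parabolic estimates,
$$
\mathcal E_{\alpha,y}(\alpha T)\le C\alpha^{-1}\big(e^{-2b\alpha T}+e^{-2\alpha^2T}\big).
$$
By (7.2), the energy grows by a factor of at most $e^{\alpha^2T}$ up to time $T$. For large $T$ it thus stays small, and we conclude that
$$
-(C_0+2)\alpha T\le x_-(t)\le\alpha T\qquad\text{on }[\alpha T,T].
$$

Next we take $\varsigma=1/(\alpha T)$ and $y=0$, with $T\ge\alpha^{-2}$. Then $\mathcal E_{\varsigma,0}\le C\alpha T$, and (7.2) gives
$$
\int_{\alpha T}^T\int\omega|u_t|^2\,dx\,dt\le C\alpha T .
$$
The dissipation is therefore at most $C\alpha$ on some interval $[t_1,t_1+1]\subset[\alpha T,T]$. The weight $\omega$ is bounded below on the set $|x|\le(C_0+3)\alpha T$.

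We translate $(t_1,x_-(t_1))$ to the origin and let $\alpha\to0$, so that $\alpha T\to\infty$. A subsequence converges to a stationary solution with $z\le\delta$ on $(-\infty,0]$ and $z(0)=\delta$. By the maximum principle, it tends to $u_-$ at $-\infty$. This contradicts (G1) and proves the claim.

We iterate the claim and use (7.1) at intermediate times. This gives $z\le2\delta$ for $x\le\alpha t-C$ and all $t\ge0$. On this region the maximum principle yields
$$
z\le2\delta e^{-bt}+2\delta e^{\nu(x-\alpha t+C)}
$$
for a small $\nu>0$. Hence (a) holds with $s_1=\alpha/2$ and $\delta_1=\delta$. ∎

*Proof of Proposition 2.3, part (b).* Now let $z=|u-u_+|$ and $x_+(t)=\sup\{x:z(t,x)\ge\delta\}$. By the mirror image of (7.1), we have $x_+(t)\le C+C_0t$ for $t\ge1$. If $\limsup x_+(t)/t\le0$, the maximum principle gives the first alternative of (b) for every $s_0>0$. We therefore assume that $\limsup x_+(t)/t>0$.

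Let $\mathcal H$ be the set of locally uniform limits of $u(t_j+\cdot,x_j+\cdot)$ with $t_j\to\infty$. This is a compact, translation invariant set of entire solutions. For $c>0$, let $\mathcal H_c$ consist of those elements of $\mathcal H$ for which
$$
z(0,0)=\delta,\qquad z(t,x)\le\delta\quad\text{for }t\le0,\ x\ge ct .
$$
Suppose that $x_+(t)-ct$ is locally bounded above but unbounded above on $[1,\infty)$, either for $u$ or for an element of $\mathcal H$. Centering at the points $(t,x_+(t))$ where this function sets new records shows that $\mathcal H_c\ne\emptyset$. In particular, $\mathcal H_c\neq\emptyset$ for some $c>0$.

For elements of $\mathcal H_c$, the maximum principle gives
$$
z(t,x)\le\delta e^{-\nu(x-ct)}\quad(t\le0,\ x\ge ct),\qquad \nu=\tfrac12\big(c+\sqrt{c^2+4b}\big)>c .\tag{7.3}
$$
The derivatives of the solution decay at the same rate, and this decay persists on bounded intervals of positive times. Evolving (7.3) from $t=-1$ to $t=0$ gives $\delta\le Ce^{-c}$ when $c\ge1$. Thus $c_*=\sup\{c:\mathcal H_c\ne\emptyset\}$ is finite. By compactness there is $\bar u\in\mathcal H_{c_*}$.

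For $c$ near $c_*$, consider the energy
$$
E_c(t)=\int e^{c(x-ct)}\big[\tfrac12|\bar u_x|^2+G(\bar u)-G(u_+)\big]\,dx .
$$
It is finite and continuous in $c$, and it satisfies
$$
E_c'=-\int e^{c(x-ct)}|\bar u_t+c\bar u_x|^2\,dx .
$$

We claim that $E_{c_*}(0)\ge0$. Otherwise $E_c(0)<0$ for some $c>c_*$. The integrand is non-negative for $x>x_+(t)$, so for $t\ge0$ we have
$$
-Ce^{c(x_+(t)-ct)}\le E_c(t)\le E_c(0)<0 .
$$
This gives $x_+(t)\ge ct-C$. Then $\mathcal H_{c'}\ne\emptyset$ for $c_*<c'<c$, which is a contradiction.

By (7.3), the function $E_{c_*}$ is bounded on $(-\infty,0]$. It thus has a limit $E_-\ge0$ at $-\infty$, and the total dissipation is finite.

If $E_-=0$, the dissipation vanishes for $t\le0$. Then $\bar u$ is a traveling wave, and it is non-constant because $z(0,0)=\delta$.

If $E_->0$, we take a limit of $\bar u(t-j,x-c_*j)$ as $j\to\infty$. This limit belongs to $\mathcal H$ and is a traveling wave. By (7.3) it has energy $E_-$, so it is not identically $u_+$.

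In both cases the wave has speed $c_*>0$ and tends to $u_+$ at $+\infty$. By (G2) it is a translate of $\Phi_0$. This is the second alternative of (b). ∎

### 7.2 Perturbations and the FitzHugh-Nagumo system

*Proof of Proposition 2.4.* Let $\varsigma$ be the distance between the two systems. The zero eigenvalue is simple, so the implicit function theorem yields a front $\tilde\Phi_0$ that is $O(\varsigma)$-close to $\Phi_0$ in $H^2$.

The spectral gap and the exponential decay rates persist. Lemmas 3.2 and 3.3 thus hold for the new system with the same $\lambda$ and a slightly smaller $\beta$. The constant $\eta_0$ can be chosen uniformly. The new front is $\mathcal K$-valued, because it attracts the solution that starts from $\Phi_0$.

Both nonlinearities vanish at $u_\pm$, so $|\tilde f(u)-f(u)|\le C\varsigma|u-u_\pm|$. The two heat kernels differ by $O(\varsigma)$ in weighted $L^1$. For every $\lambda$-weight, the two flows therefore satisfy
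$$
\|\tilde\varphi_tu-\varphi_tu\|_\omega\le C_T\,\varsigma\min_\pm\|u-u_\pm\|_\omega,\qquad t\le T.\tag{7.4}
$$
It follows that the new system satisfies (F1) and (F2) with $\frac12$ in place of $\frac14$. Proposition 4.1 thus applies to it, with constants $\mu$ and $\ell_0$ that do not depend on $\varsigma$.

We now apply Corollary 4.5 to the original system with this $\ell_0$. We use (7.4) with the weights $\min\{1,e^{\pm\lambda x}\}$. For small $\varsigma$, this gives (F3) for the new system with distance $\eta_0$. Nothing else was used in §§5–6. ∎

*Proof of Corollary 2.5.* In the variables $u=U/u_\gamma$ and $v=\gamma Y/u_\gamma$, the deterministic part of (1.1) becomes
$$
u_t=u_{xx}+u_\gamma^{-1}f_{\rm cub}(u_\gamma u)-\gamma^{-1}v,\qquad v_t=\varrho v_{xx}+k(u-v).
$$
The rest states are $u_-=(1,1)$ and $u_+=(0,0)$. For large $\gamma$, the box $[-M,M]^2$ is invariant, and the noise vanishes on the faces $u=\pm M$. As $\gamma\to\infty$ we have $u_\gamma\to1$, and the system converges to
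$$
u_t=u_{xx}+f_{\rm cub}(u),\qquad v_t=\varrho v_{xx}+k(u-v).\tag{7.5}
$$
By Proposition 2.4, it suffices to verify (HTw) and (HGl) for (7.5).

The first equation has a unique front $\phi$ from $1$ to $0$. Its speed $c_0$ is positive and it is spectrally stable [11, 20]. The second equation then has a unique bounded wave profile $\phi_v$ with the same speed. The linearization is triangular, and its second diagonal entry $\varrho\partial_{xx}+c_0\partial_x-k$ has spectrum in $\{\operatorname{Re}\le-k\}$. This gives (HTw).

We next check the hypotheses of Proposition 2.3 for the first equation, with $G'=-f_{\rm cub}$ and $G(0)=0$. A stationary solution that tends to $1$ satisfies $\frac12u_x^2=G(u)-G(1)$. It is therefore constant or unbounded, which gives (G1).

Along a non-constant bounded wave with positive speed, the quantity $\frac12u_x^2-G(u)$ decreases. If the wave tends to $0$ at $+\infty$, then at $-\infty$ it tends to an equilibrium with $G<0$, which must be $1$. By the maximum principle the wave takes values in $[0,1]$. It is thus a translate of $\phi$ by [11], which gives (G2).

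It remains to treat the component $v$, which satisfies
$$
v(t)=e^{-kt}e^{t\varrho\partial_{xx}}v(0)+k\int_0^te^{-ks}e^{s\varrho\partial_{xx}}u(t-s)\,ds .
$$
This formula transfers (a) from $u$ to $v$ with any smaller speed. It transfers the first alternative of (b) with any larger speed.

In the second alternative, continuity of the flow gives $u(t_j+s,x_j+\cdot)\to\phi(\cdot-c_0s)$ for each $s\ge0$. Every limit of $v(t_j+s,x_j+\cdot)$ then lies within $2Me^{-ks}$ of $\phi_v(\cdot-c_0s)$. A diagonal sequence with $s\to\infty$ gives convergence to $(\phi,\phi_v)$. Since $s_0$ was arbitrarily small for the first equation, (HGl) holds for (7.5). ∎
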